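\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\numberwithin{equation}{section}

\begin{document}
\title{Schur filters and weighted selectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a combinatorial characterization of the ultrafilters $\F$, and more generally of the filters with a proper quotient algebra, for which weak and norm $\F$-convergence in $\ell_1$ coincide. For arbitrary filters we characterize the quantitative form of the Schur theorem, and prove that it holds with constant $1$ as soon as it holds with some constant. Examples show that the hypothesis in the first result cannot be omitted. One of them is a block-respecting filter without the Schur property, which answers a question of Avil\'es, Cascales, Kadets and Leonov.
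\end{abstract}

\maketitle

\section{Preliminaries}

When a theorem about sequences is restated for convergence along a filter, it singles out the filters for which it stays true. For Schur's theorem, which says that weakly null sequences in $\ell_1$ are norm null, this class was introduced by Avil\'es, Cascales, Kadets and Leonov \cite{ACKL} under the name of \emph{Schur filters}. They proved that every Schur filter is block-respecting, that every diagonal block-respecting filter is Schur, and that diagonality is not necessary. They left open whether respecting blocks is sufficient, and how Schur filters can be described combinatorially. For ultrafilters their results place the Schur property somewhere between being selective and being a Q-point. The two conditions of \cite{ACKL} were later used as hypotheses in filter versions of theorems on measures, see for instance \cite{CS}.

In this paper we replace the points in the definition of a block-respecting filter by probability measures. We prove that the resulting condition, \emph{respecting weighted blocks}, is equivalent to the Schur property for every ultrafilter, and for every filter whose quotient algebra is proper (Theorem \ref{main-proper}). For a completely arbitrary filter, the uniform version of the condition is equivalent to the Schur theorem with a constant, and the constant can then be taken equal to $1$ (Theorem \ref{main}). The examples of Section \ref{sec-towers} show that the weights are needed, even for ultrafilters under the continuum hypothesis. They also show that among all filters the Schur property lies strictly between the condition and its uniform version. So we do not obtain a description of all Schur filters, and neither condition can give one.

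The difficulty lies in sufficiency. A condition on blocks allows one to guess a positive part of the signs of the vectors $x_n$, but the wrong guesses may cancel the right ones. Repetition gives a short list of guesses at every coordinate, which for a sign is no information at all. The main step of the paper shows that if short lists can be found for all finite data, then a single guess can be found as well.

Selectors of large measure, and finite unions of them, appear in the study of Q-measures \cite{AMPS, BMMS}. Those papers deal with one finitely additive measure, while we deal with sequences of measures, each carried by a selector. Our main step uses the greedy colouring of graphs of finite out-degree \cite{dBE}, and a count of mistakes of the kind familiar from online learning \cite{Lit}.

All Banach spaces are real. All filters are free and live on a countable set $N$, which we identify with $\N$ when convenient. A set is \emph{stationary} for $\F$ if it meets every member of $\F$. If finitely many sets cover a stationary set, one of them is stationary. For a stationary $I$, the filter generated by $\F$ and $I$ is denoted by $\F(I)$. We put
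$$
\limsup\nolimits_\F a_n=\sup\{r:\ \{n: a_n>r\}\text{ is stationary}\}.
$$
Following \cite{ACKL}, $\F$ is a \emph{Schur filter} if every weakly $\F$-null sequence in $\ell_1$ is $\F$-null in norm. It is \emph{block-respecting} if for every partition of a stationary set into finite pieces, some stationary subset has at most one point in each piece. It is \emph{diagonal} if for every decreasing sequence $A_k\in\F$, every stationary set has a stationary subset $J$ with all $J\setminus A_k$ finite.

A \emph{block system} is a countable family $(D_k)$ of disjoint non-empty finite sets. We may always index it by $\N$. We write $\Delta=\bigcup_k D_k$ and $\Delta_Z=\bigcup_{k\in Z}D_k$. A \emph{selector} is a subset of $\Delta$ with at most one point in each block, and a \emph{thin set} is a finite union of selectors. Unless stated otherwise, a measure is a non-negative measure on a countable set with total mass $\|\mu\|\le1$. A pointwise limit of measures carried by selectors is again carried by a selector. We shall need the following form of the sliding hump argument.

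\begin{lemma}\label{hump}
For each $s$ in a countable set let $H_s\subset\N$ be infinite, and let $\mu_{s,a}$, $a\in H_s$, be measures carried by selectors. Suppose that $\mu_{s,a}\to\mu_s$ pointwise and $\|\mu_{s,a}\|\to\|\mu_s\|+e_s$ as $a\to\infty$. Given $K_0$, there are infinite sets $H'_s\subset H_s$ and pairwise disjoint finite intervals $J_{s,a}\subset(K_0,\infty)$, $a\in H'_s$, with $\mu_{s,a}(\Delta_{J_{s,a}})\to e_s$ for each $s$. Consequently
$$S=\bigcup_{s}\bigcup_{a\in H'_s}\big(\supp\mu_{s,a}\cap\Delta_{J_{s,a}}\big)$$
is a selector, and $\liminf_{a\in H'_s}\mu_{s,a}(S')\ge\mu_s(S')+e_s$ for all $s$ and all $S'\supset S$.
\end{lemma}

\begin{proof}
Visit every $s$ infinitely often. At step $j$, when $s$ is visited, take $K\ge K_0$ beyond all earlier intervals and with $\mu_s(\Delta_{(K,\infty)})<1/j$. Take a new $a\in H_s$ for which $\mu_{s,a}(\Delta_{[1,K]})$ and $\|\mu_{s,a}\|$ are within $1/j$ of their limits. Then take $K'>K$ with $\mu_{s,a}(\Delta_{(K',\infty)})<1/j$, and put $J_{s,a}=(K,K']$. We get $|\mu_{s,a}(\Delta_{J_{s,a}})-e_s|<4/j$. The last assertion holds because each finite part of $S'$ is disjoint from $\Delta_{J_{s,a}}$ for large $a$.
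\end{proof}

\section{Filters respecting weighted blocks}

A \emph{weighted selector} is a probability measure whose support is a finite selector. By a \emph{test} for $\F$ we mean a stationary set $I$, a block system, and a sequence $(\mu_n)_{n\in I}$ of weighted selectors of this system.

\begin{definition}\label{def-rwb}
A filter $\F$ \emph{respects weighted blocks} if for every test there are a selector $S$ and $c>0$ such that $\{n\in I:\mu_n(S)\ge c\}$ is stationary. It does so \emph{uniformly} if one $c>0$ serves all tests.
\end{definition}

Taking $\Delta=I$ and $\mu_n=\delta_n$, we see that such a filter is block-respecting.

\begin{definition}
Let $C\ge1$. A filter $\F$ is \emph{$C$-Schur} if every sequence $(x_n)\subset\ell_1$ satisfies
$$
\limsup\nolimits_\F\|x_n\|\le C\sup_{\|f\|\le1}\limsup\nolimits_\F f(x_n).
$$
\end{definition}

For the Fr\'echet filter and bounded sequences this is the quantitative Schur property of Kalenda and Spurn\'y \cite{KS}, in the form given in \cite[Proposition 5.1]{Kal}. A $C$-Schur filter is clearly Schur. The next proof adapts the use of Euclidean sections in \cite[Theorem 2.6]{ACKL}.

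\begin{theorem}\label{necessary}
Every Schur filter respects weighted blocks. Every $C$-Schur filter respects them uniformly, with $c=(4C)^{-3}$.
\end{theorem}

\begin{proof}
Fix a test. Choose disjoint sets $\Omega_k\subset\N$ and identify $\Omega_k$ with $\{-1,1\}^{D_k}$. For $d\in D_k$ put $v_d=|\Omega_k|^{-1}\sum_{\omega\in\Omega_k}\omega(d)e_\omega$, where $(e_\omega)$ is the unit vector basis of $\ell_1$. Then $\|v_d\|=1$. By Bessel's inequality for the Rademacher functions, $\sum_{d\in D_k}f(v_d)^2\le1$ whenever $\|f\|\le1$.

Let $x_n=\sum_d\mu_n(d)v_d$ for $n\in I$, and $x_n=0$ otherwise. As $\mu_n$ is carried by a selector, $\|x_n\|=1$ on $I$. If $\F$ is Schur, there are $f$ with $\|f\|\le1$ and $\eta>0$ such that $f(x_n)>2\eta$ on a stationary set. If $\F$ is $C$-Schur, we may take $\eta=1/(4C)$. The set $A=\{d:f(v_d)>\eta\}$ is a union of at most $\eta^{-2}$ selectors, and $f(x_n)\le\eta+\mu_n(A)$. Hence one of these selectors has $\mu_n$-measure at least $\eta^3$ on a stationary subset of $I$.
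\end{proof}

\section{Quantitative Schur filters}

\begin{theorem}\label{main}
For an arbitrary filter $\F$ the following conditions are equivalent.
\begin{enumerate}
\item $\F$ is $C$-Schur for some $C$.
\item $\F$ respects weighted blocks uniformly.
\item For every test and every $\eps>0$ there is a thin set $S$ such that $\{n\in I:\mu_n(S)>1-\eps\}$ is stationary.
\item The same holds with a selector $S$.
\item If $X$ is the $\ell_1$-sum of a sequence of finite-dimensional spaces, then every $(x_n)\subset X$ satisfies
$$\limsup\nolimits_\F\|x_n\|=\sup_{\|f\|\le1}\limsup\nolimits_\F f(x_n).$$
\item $\F$ is $1$-Schur.
\end{enumerate}
\end{theorem}

The essential implication is (3)$\Rightarrow$(4). In the next three lemmas $\F$ satisfies (3) and $I$ is a stationary set. Objects with a subscript $n$ are given for each $n\in I$, and \emph{all other objects are independent of $n$}. To \emph{shrink} $I$ is to replace it by a stationary subset; this is done only finitely many times. The conclusions hold for all $n$ in the shrunken set.

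\begin{lemma}\label{lists}
Let $\nu_n$ be finitely supported measures on a countable set $\Omega$. Let $Y_w$, $w\in\Omega$, be non-empty finite sets, and let $y_n(w)\in Y_w$ for $w\in\supp\nu_n$. For every $\eps>0$ there are $m\in\N$ and lists $L(w)\subset Y_w$ with $|L(w)|\le m$ such that, after shrinking $I$,
$$\nu_n\{w: y_n(w)\notin L(w)\}<\eps.$$
\end{lemma}

\begin{proof}
Apply (3) to the blocks $\{w\}\times Y_w$ and the weighted selectors that give mass $\nu_n(w)/\|\nu_n\|$ to $(w,y_n(w))$. If $\nu_n=0$, use any weighted selector.
\end{proof}

The second lemma says that the order of magnitude of $\log\nu_n(w)$ can be read off from $w$ alone.

\begin{lemma}\label{scale}
Let $\nu_n$ be finitely supported measures on a countable set $\Omega$, and let $\eps>0$. There are a function $h:\Omega\to\N$, a constant $A$ and, after shrinking $I$, sets $G_n\subset\supp\nu_n$ such that $\nu_n(\Omega\setminus G_n)<\eps$ and
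\begin{equation}\label{eq-scale}
2^{-h(w)}\le\nu_n(w)\le A\,2^{-h(w)/2}\qquad(w\in G_n).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to get the error $4\eps$. Enumerate $\Omega$ as $w_1,w_2,\dots$ and delete from $\nu_n$ the points with $\nu_n(w_k)<\eps2^{-k}$. This costs less than $\eps$. For a remaining point $w$ define $j_n(w)\in\N$ by $2^{-j_n(w)}<\nu_n(w)\le2^{1-j_n(w)}$. Fewer than $2^j$ points have $j_n(w)=j$. So we can give the remaining points distinct labels $\lambda_n(w)\in\Lambda_{j_n(w)}$, where $\Lambda_j=\{j\}\times\{1,\dots,2^j\}$. Because of the deletion, $\lambda_n(w)$ lies in a finite set depending only on $w$. Lemma \ref{lists} gives lists $L(w)$ of at most $m$ labels such that $\lambda_n(w)\in L(w)$ outside a set of measure less than $\eps$.

For $w\in\supp\nu_n$, call a label in $L(w)\cap\Lambda_j$ \emph{inflated for $w$} if $j>2j_n(w)$. Let $B_n(j)$ be the set of labels in $\Lambda_j$ that are inflated for some $w$. Such points $w$ have mass greater than $2^{-j/2}$, so $|B_n(j)|\le m2^{j/2}$. The formula
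$$
\tau_n(j)=\tfrac1m\,\nu_n\{w:\text{some label in $\Lambda_j$ is inflated for $w$}\}
$$
defines a measure on $\N$ of mass at most $1$. Apply Lemma \ref{lists} to $\tau_n$ and the data $B_n(j)$, with error $\eps/m$, taking for $Y_j$ the family of subsets of $\Lambda_j$ of size at most $m2^{j/2}$. Let $m'$ be the bound for the new lists, and let $Z_j$ be the union of the members of the $j$-th list. Then $|Z_j|\le mm'2^{j/2}$. Moreover, outside a set of $\nu_n$-measure less than $\eps$, all labels inflated for $w$ belong to $\bigcup_jZ_j$.

Choose $j_0$ with $\sum_{j\ge j_0}mm'2^{j/2}2^{1-j}<\eps$, and put $Z=\bigcup_{j\ge j_0}Z_j$. Since $\lambda_n$ is injective, $\nu_n\{w:\lambda_n(w)\in Z\}<\eps$. Let $h(w)$ be the largest $j$ such that $L(w)\setminus Z$ meets $\Lambda_j$, and let $h(w)=1$ if there is none. Let $G_n$ consist of the points of the support outside the four exceptional sets. For $w\in G_n$ the set $L(w)\setminus Z$ contains $\lambda_n(w)$, and it contains no inflated label with $j\ge j_0$. Therefore $j_n(w)\le h(w)\le j_0+2j_n(w)$, which gives \eqref{eq-scale} with $A=2^{1+j_0/2}$.
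\end{proof}

Let $W$ be the set of finite binary words. We write $u\prec w$ if $u$ is a proper initial segment of $w$. In this case $w[u]$ is the digit of $w$ that follows $u$. The same notation is used when $w$ is infinite. The third lemma says that the next digit can be predicted from the past.

\begin{lemma}\label{predict}
Let $b_n\in\{0,1\}^\N$, and let $\nu_n$ be finitely supported measures on $W$, with $\nu_n$ carried by the initial segments of $b_n$. For every $\eps>0$ there is $P:W\to\{0,1\}$ such that, after shrinking $I$,
$$\nu_n\{w:P(w)\ne b_n[w]\}<\eps.$$
\end{lemma}

\begin{proof}
It suffices to get the error $5\eps$. Take $h$, $A$ and $G_n$ from Lemma \ref{scale}. Put
$$
G_n(r)=\{w\in G_n:h(w)=r\},\qquad W(w)=\{u\prec w:h(u)=h(w)\}.
$$
By \eqref{eq-scale}, $|G_n(r)|\le2^r$.

\emph{Step 1: a colouring.} Apply Lemma \ref{lists} to the restriction of $\nu_n$ to $G_n$ and the data $G_n\cap W(w)$, viewed as subsets of $W(w)$ of size at most $2^{h(w)}$. Taking the union of each list, we obtain sets $\Gamma(w)\subset W(w)$ with $|\Gamma(w)|\le m_12^{h(w)}$ such that
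\begin{equation}\label{eq-g1}
G_n\cap W(w)\subset\Gamma(w)
\end{equation}
for all $w\in G_n$ outside a set of measure less than $\eps$. The set $H_n(r)=\bigcup_{w\in G_n(r)}\Gamma(w)$ has at most $m_14^r$ elements. In the same way we obtain sets $\Gamma'(w)\subset W(w)$ with $|\Gamma'(w)|\le m_1m_24^{h(w)}$ such that
\begin{equation}\label{eq-g2}
H_n(h(w))\cap W(w)\subset\Gamma'(w)
\end{equation}
for all $w\in G_n$ outside another set of measure less than $\eps$. Let $G'_n(r)$ consist of those $w\in G_n(r)$ that satisfy \eqref{eq-g1} and \eqref{eq-g2}. By recursion on the length of $w\in W$, choose a colour $\chi(w)\in\{0,\dots,m_1m_24^{h(w)}\}$ different from $\chi(u)$ for all $u\in\Gamma'(w)$.

\emph{Step 2: profiles.} For $w\in W$ define a function $\beta_w$ on $\chi(\Gamma(w))$ by $\beta_w(\gamma)=w[u]$, where $u$ is the shortest word of colour $\gamma$ in $\Gamma(w)$. The \emph{profile} of $w$ is $\pi(w)=(\chi(w),\beta_w)$. The set $\Pi_r$ of profiles of words with $h(w)=r$ is finite.

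{\bf Claim.} Let $u,w\in G'_n(r)$. Then $\chi(u)\in\dom\beta_w$ if and only if $u\prec w$, and in this case $\beta_w(\chi(u))=b_n[u]$.

{\bf Proof of the claim.} All the words involved are initial segments of $b_n$, so they are comparable. If $u'\in\Gamma(w)$ and $u'\prec u$, then $u'\in H_n(r)\cap W(u)\subset\Gamma'(u)$, and hence $\chi(u')\ne\chi(u)$. If $u\prec w$, then $u\in\Gamma(w)$ by \eqref{eq-g1}, so $u$ is the shortest word of its colour in $\Gamma(w)$. If $u\prec w$ fails, then all words of $\Gamma(w)$ precede $u$, so none has the colour of $u$. This proves the claim.

For $p=(\gamma,\beta)$ and $p'=(\gamma',\beta')$ in $\Pi_r$ write $p\lhd p'$ if $\gamma\in\dom\beta'$. A \emph{record} of order $r$ is a function $R$ from a subset of $\Pi_r$ to $\{0,1\}$ such that $\lhd$ is a strict linear order on $\dom R$, and $R(p)=\beta'(\gamma)$ whenever $p\lhd p'$ in $\dom R$. There are finitely many records of each order. By the claim, $\pi$ is injective on $G'_n(r)$, and
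$$R_n(r):\ \pi(w)\mapsto b_n[w]\qquad(w\in G'_n(r))$$
is a record. The key property is that \emph{two records of the same order disagree at no more than one point of their common domain}. Indeed, if $p$ is not the $\lhd$-largest common point, then a larger common point $p'$ forces both values at $p$ to be $\beta'(\gamma)$.

\emph{Step 3: the prediction.} Apply Lemma \ref{lists} to the measures $r\mapsto\nu_n(G'_n(r))$ and the data $R_n(r)$. We get lists $L(r)$ of at most $m_3$ records such that the sets $G'_n(r)$ with $R_n(r)\notin L(r)$ have total measure less than $\eps$. Choose $r_0$ with $\sum_{r\ge r_0}m_3A2^{-r/2}<\eps$. Shrink $I$ so that $R_n(r)$ does not depend on $n$ for $r<r_0$, and for these $r$ let $L(r)$ consist of this record alone.

Put $P(w)=R(\pi(w))$, where $R$ is the first record in $L(h(w))$ that is defined at $\pi(w)$, and put $P(w)=0$ if there is none. Suppose that $R_n(r)\in L(r)$. If $P$ is wrong at $w\in G'_n(r)$, then another record of $L(r)$ disagrees with $R_n(r)$ at $\pi(w)$. So $P$ is wrong at no more than $m_3$ words of $G'_n(r)$, and at none if $r<r_0$. By \eqref{eq-scale} all these mistakes together have measure less than $\eps$. The four earlier exceptional sets add less than $4\eps$.
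\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(5)$\Rightarrow$(6)$\Rightarrow$(1) are trivial, and (1)$\Rightarrow$(2) is Theorem \ref{necessary}.

(2)$\Rightarrow$(3). Suppose that $S$ is thin and $\mu_n(\Delta\setminus S)\le(1-c)^j$ on a stationary set. On this set apply (2) to the measures $\mu_n$ conditioned on $\Delta\setminus S$, using any weighted selector where $\mu_n(\Delta\setminus S)=0$. Adding the resulting selector to $S$, we get the same statement for $j+1$. Start with $S=\emptyset$ and $j=0$.

(3)$\Rightarrow$(4). Fix a test and $\eps>0$. Put $\bar\mu_n(k)=\mu_n(D_k)$, and choose $d_n(k)\in D_k$ so that $\mu_n$ is carried by $\{d_n(k):k\in\N\}$. Code the elements of $D_k$ by distinct binary words of a common length $l_k\ge1$. Let $b_n$ be the concatenation of the codes of $d_n(1),d_n(2),\dots$, and let $t_n(k)$ be its initial segment of length $l_1+\dots+l_k$. Lemma \ref{lists} gives lists $L(k)$ of at most $m$ words of this length with $\bar\mu_n\{k:t_n(k)\notin L(k)\}<\eps$.

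Denote by $t\wedge t'$ the longest common initial segment of $t$ and $t'$. The measure
$$
\nu_n=\frac1m\sum_k\bar\mu_n(k)\sum_{t\in L(k)\setminus\{t_n(k)\}}\delta_{t\wedge t_n(k)}
$$
has mass at most $1$ and is carried by the initial segments of $b_n$. Take $P$ from Lemma \ref{predict} with error $\eps/m$. For distinct $t,t'\in L(k)$ say that $t$ \emph{beats} $t'$ if $t[t\wedge t']=P(t\wedge t')$. Exactly one of the two words beats the other, so at most one word of $L(k)$ beats all the others. If there is such a word and its last $l_k$ digits code an element of $D_k$, put this element in $S$. Then $S$ is a selector.

For all $k$ outside a set of $\bar\mu_n$-measure less than $2\eps$, the word $t_n(k)$ is in $L(k)$ and $P$ is right at each $t\wedge t_n(k)$ with $t\in L(k)\setminus\{t_n(k)\}$. For such $k$ the word $t_n(k)$ beats all the others, so $d_n(k)\in S$. Thus $\mu_n(S)>1-2\eps$ on a stationary set.

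(4)$\Rightarrow$(5). Let $X=(\sum X_k)_{\ell_1}$, let $0<\eps<1/5$, and let $r>0$ be such that $I=\{n:\|x_n\|>r\}$ is stationary. Take for $D_k$ a finite $(1-\eps)$-norming subset of the unit ball of $X_k^*$, these sets being regarded as disjoint. For $n\in I$ truncate $x_n$ to a finitely supported $y_n$ with $\|x_n-y_n\|\le\eps\|x_n\|$. Let $\mu_n$ give mass $\|y_n(k)\|/\|y_n\|$ to some $g\in D_k$ with $g(y_n(k))\ge(1-\eps)\|y_n(k)\|$. A selector $S$ defines $f\in X^*$ with $\|f\|\le1$, where $f$ is zero on the summands whose blocks are missed. If $\mu_n(S)>1-\eps$, then $f(y_n)\ge(1-3\eps)\|y_n\|$, and so $f(x_n)\ge(1-5\eps)\|x_n\|>(1-5\eps)r$. This proves the non-trivial inequality in (5).
\end{proof}

Condition (3) is convenient to verify, since selectors found by different arguments may simply be joined. For a filter $\G$ on $\N$ let $\G\otimes\mathrm{Fr}$ be the filter of those $A\subset\N\times\N$ for which $\{n:A_n\text{ is cofinite}\}\in\G$, where $A_n$ is the $n$-th section. If $\G$ is the Fr\'echet filter, this is the filter $\F_D$ of \cite{ACKL}. The next corollary strengthens \cite[Theorems 3.5 and 3.7]{ACKL}.

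\begin{corollary}\label{known}
Every diagonal block-respecting filter is $1$-Schur. If $\G$ is $1$-Schur, then so is $\G\otimes\mathrm{Fr}$.
\end{corollary}

\begin{proof}
We check (3). In the first case let
$$\alpha=\sup_K\limsup\nolimits_{\F(I)}\mu_n(\Delta_{[1,K]}).$$
Choose $K_0$ and shrink $I$ so that $\mu_n(\Delta_{[1,K_0]})>\alpha-\eps$ on $I$. For each $K$ the set of $n\in I$ with $\mu_n(\Delta_{(K_0,K]})\ge2\eps$ is then non-stationary. By diagonality we may shrink $I$ to make all these sets finite. Choose $n_1<n_2<\dots$ and $K_0<K_1<\dots$ alternately, so that for $n\in I\cap(n_i,n_{i+1}]$ the measure $\mu_n$ is carried by $\Delta_{[1,K_{i+1}]}$ and $\mu_n(\Delta_{(K_0,K_{i-1}]})<2\eps$. Shrink $I$ so that it lies above $n_1$ and has at most one point $n$ in each $(n_i,n_{i+1}]$. The union of $\Delta_{[1,K_0]}$ and the corresponding sets $\supp\mu_n\cap\Delta_{(K_{i-1},K_{i+1}]}$ is thin, and its $\mu_n$-measure exceeds $1-2\eps$ on $I$.

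In the second case $I_0=\{n:I_n\text{ is infinite}\}$ is stationary for $\G$. For $n\in I_0$ choose an infinite $H_n\subset I_n$ along which $\mu_{n,a}$ converges pointwise to a measure $\mu_n$. Lemma \ref{hump} gives sets $H'_n$ and a selector $S_1$. Condition (3) for $\G$, applied to normalized finite truncations of the $\mu_n$, gives a thin $S_2$ with $\mu_n(S_2)>\|\mu_n\|-\eps$ on a stationary subset of $I_0$. For these $n$ we have $\mu_{n,a}(S_1\cup S_2)>1-\eps$ for all large $a\in H'_n$.
\end{proof}

\section{Schur filters and ultrafilters}

A family of stationary sets is \emph{dense below $I$} if every stationary subset of $I$ contains one of its members.

\begin{definition}
A filter has the \emph{covering property} if, whenever $I$ is stationary and $\mathcal D_1,\mathcal D_2,\dots$ are dense below $I$, there are a stationary $J\subset I$ and countable families $\mathcal E_l\subset\mathcal D_l$ such that, for each $l$, every stationary subset of $J$ has stationary intersection with some member of $\mathcal E_l$.
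\end{definition}

\begin{remark}\label{rem-proper}
The covering property holds if the algebra of subsets of $N$ modulo non-stationary sets is proper as a forcing notion. One takes for $J$ a generic condition over a countable elementary submodel; see \cite{Sh}, and \cite{HZ} for such quotients. Two cases need no forcing.

If the quotient satisfies the countable chain condition, take for $\mathcal E_l$ a maximal antichain in $\mathcal D_l$. This includes all ultrafilters.

The quotient is \emph{$\sigma$-closed} if for every decreasing sequence of stationary sets $J_l$ there is a stationary $J$ with all $J\setminus J_l$ non-stationary. In this case choose decreasing $J_l\in\mathcal D_l$ inside $I$ and put $\mathcal E_l=\{J_l\}$. This includes all $F_\sigma$ filters \cite{JK}. It also includes $\F_D$: let $J$ be the union of infinite sections of $J_1,J_2,\dots$ taken in distinct columns.
\end{remark}

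\begin{theorem}\label{main-proper}
Let $\F$ have the covering property. Then $\F$ is a Schur filter if and only if it respects weighted blocks. In this case $\F$ satisfies all the conditions of Theorem \ref{main}.
\end{theorem}

\begin{proof}
By Theorems \ref{necessary} and \ref{main} it is enough to show that if $\F$ respects weighted blocks, then (3) holds. Suppose that (3) fails for some test and some $\eps\in(0,1)$.

Let $\mathcal D_l$ consist of the stationary sets $E\subset I$ for which there is a thin set $S_{l,E}$ such that
\begin{equation}\label{eq-optimal}
\limsup\nolimits_{\F(E)}\mu_n(S\setminus S_{l,E})\le1/l\quad\text{for every thin }S.
\end{equation}
This family is dense below $I$. Indeed, given a stationary $J_0\subset I$, let $\alpha$ be the supremum of $\limsup_{\F(J_0)}\mu_n(S)$ over all thin $S$. For some thin $S'$ the set $E=\{n\in J_0:\mu_n(S')>\alpha-1/l\}$ is stationary. Since $S\cup S'$ is thin whenever $S$ is, \eqref{eq-optimal} holds with $S_{l,E}=S'$.

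Take $J$ and $\mathcal E_l$ from the covering property. Choose thin sets $\emptyset=S_0\subset S_1\subset\dots$ so that each $S_{l,E}$ with $E\in\mathcal E_l$ lies in one of them. For $n\in J$ let $r(n)$ be the largest $r\le n$ with $\mu_n(S_r)\le1-\eps$. Since (3) fails, $r(n)\to\infty$ along $\F(J)$. Apply Definition \ref{def-rwb} to the measures $\mu_n$ conditioned on $\Delta\setminus S_{r(n)}$. We obtain a selector $S$, a number $c>0$ and a stationary $J'\subset J$ such that
$$\mu_n(S\setminus S_{r(n)})\ge c\eps\qquad(n\in J').$$
Take $l>1/(c\eps)$ and $E\in\mathcal E_l$ with $E\cap J'$ stationary. On a stationary subset of $E\cap J'$ we have $S_{l,E}\subset S_{r(n)}$, and hence $\mu_n(S\setminus S_{l,E})\ge c\eps>1/l$. This contradicts \eqref{eq-optimal}.
\end{proof}

For an ultrafilter $\U$, taking weak$^*$ limits along $\U$ defines a canonical operator from the ultrapower $(\ell_1)_\U$ to $\ell_1^{**}$.

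\begin{corollary}\label{ultra}
For an ultrafilter $\U$ the following conditions are equivalent.
\begin{enumerate}
\item $\U$ is a Schur filter.
\item For every block system and every sequence $(\mu_n)$ of weighted selectors there is a selector $S$ with $\lim_\U\mu_n(S)>0$.
\item For every such sequence, $\sup_S\lim_\U\mu_n(S)=1$, where $S$ runs over the selectors.
\item The canonical operator $(\ell_1)_\U\to\ell_1^{**}$ is injective.
\item This operator is an isometric embedding.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main-proper} gives the equivalence of (1), (2) and (3), and also (1)$\Rightarrow$(5). The implication (5)$\Rightarrow$(4) is trivial. For (4)$\Rightarrow$(1), replace $x_n$ by $x_n/\max\{1,\|x_n\|\}$.
\end{proof}

\section{Filters generated by towers}\label{sec-towers}

Our examples come from one construction, based on iterated sums of ultrafilters \cite{Fro}. Fix lengths $p_M\in\N$ for $M\in\N$. Let $T$ be the disjoint union of the sets $T_M=\N^{p_M}$, and write its elements as $t=(a_1,\dots,a_{p_M})$.

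A \emph{pattern} of order $M$ is a partition $\rho$ of the set of \emph{positions} $\{1,\dots,p_M\}$ into classes. The least position of a class is its \emph{leader}, and the others are the \emph{followers} of this leader. A \emph{node} of order $M$ is a sequence $s$ of length $|s|<p_M$; we say that it stands at position $|s|+1$. Nodes of different orders are regarded as different, and $sa$ denotes $s$ followed by $a$. A \emph{tower} of order $M$ is a family $\U=(\U_s)$ of free ultrafilters on $\N$, indexed by the nodes. The formula
$$
\lim_\U\varphi(t)=\lim_{a_1\to\U_\emptyset}\ \lim_{a_2\to\U_{(a_1)}}\cdots\ \varphi(a_1,\dots,a_{p_M})
$$
is the limit along an ultrafilter on $T_M$. The tower \emph{contains} $A\subset T$ if this ultrafilter contains $A\cap T_M$. The image of this ultrafilter under $t\mapsto a_i$ is the \emph{law} of position $i$. It is free and depends only on the $\U_s$ with $|s|<i$.

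The tower \emph{obeys} $\rho$ if $\U_s$ is the law of $i$ whenever $s$ stands at a follower of $i$. Thus the ultrafilters at the leaders can be chosen freely, and they determine the rest. All positions of one class have the same law. Hence, for scalars $\alpha_i$ and $f\in\ell_\infty$,
\begin{equation}\label{eq-law}
\Big|\lim_\U f\Big(\sum_i\alpha_ie_{a_i}\Big)\Big|\le\|f\|\sum_{R\in\rho}\Big|\sum_{i\in R}\alpha_i\Big|.
\end{equation}

Let $\Pe$ be a non-empty collection of sequences of patterns $(\rho_M)_{M\in Q}$, with $Q\subset\N$ infinite, which is closed under passing to subsequences. Call $A\subset T$ \emph{large} if there is $(\rho_M)_{M\in Q}\in\Pe$ such that for each $M\in Q$ some tower obeys $\rho_M$ and contains $A$. If a union of two sets is large, then one of them is large. So the complements of the sets that are not large form a free filter $\F_\Pe$, whose stationary sets are the large ones. The set of all $t$ with distinct entries belongs to $\F_\Pe$.

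\begin{lemma}\label{perturb}
Let a tower $\U$ obey $\rho$. Every countable family of subsets of the sets $\N^i$, $i\le p_M$, lies in a countable family $\X$, closed under complements, with the following property. Suppose that $\V$ obeys a refinement $\rho'$ of $\rho$, and that $\V_s$ and $\U_s$ agree on $\X$ for all nodes $s$ at leaders of $\rho'$. Then they agree on $\X$ for all nodes, and the two towers contain the same members of $\X$.
\end{lemma}

\begin{proof}
Close the family under complements and the following operations. For $X\subset\N^i$ add the sections $X_s=\{a:sa\in X\}$, $s\in\N^{i-1}$, and the set $X'=\{s:X_s\in\U_s\}$. For $A\subset\N$ add the sets $\N^{i-1}\times A$.

We show by induction on $i$ that $\V_s$ and $\U_s$ agree on $\X$ for the nodes at position $i$, and that the two ultrafilters induced on $\N^i$ agree on $\X$. If $i$ is a leader of $\rho'$, the first statement is assumed. If $i$ is a follower of $i'$ in $\rho'$, then $\V_s$ and $\U_s$ are the laws of $i'$ in the two towers. These agree on $\X$ by the inductive hypothesis for the sets $\N^{i'-1}\times A$. The second statement follows from the first and the inductive hypothesis for the sets $X'$.
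\end{proof}

\begin{lemma}\label{key}
Let the towers $\U^M$, $M\in Q$, obey $\rho_M$ and contain $I$, and let $\mu_t$, $t\in I$, be weighted selectors. There are numbers $m^M_i\ge0$, $0\le i\le p_M$, with $\sum_im_i^M=1$ and the following property. For all refinements $\rho'_M$ of $\rho_M$ and every $\eta>0$ there are a selector $S$ and, for infinitely many $M\in Q$, towers $\V^M$ that obey $\rho'_M$, contain $I$, and satisfy
$$
\lim_{\V^M}\mu_t(S)\ge m_0^M+\sum_{i\text{ leader of }\rho'_M}m_i^M-\eta.
$$
If all $\mu_t$ are point masses, then each $m_i^M$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\mu_t$ be any point mass for $t\notin I$. For the nodes of order $M$ define, by backward recursion, the pointwise limits $\mu_s=\lim_{a\to\U_s^M}\mu_{sa}$ and the escaping masses $e_s=\lim_{a\to\U^M_s}\|\mu_{sa}\|-\|\mu_s\|\ge0$. Write $\mu^M_\emptyset$ for the measure at the empty node. Put
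$$m_0^M=\|\mu^M_\emptyset\|,\qquad m_i^M=\lim_{\U^M}e_{(a_1,\dots,a_{i-1})}.$$
The sum of these numbers telescopes to $1$. If the $\mu_t$ are point masses, each $\mu_s$ is a point mass or zero, which gives the last assertion.

For each $M$ apply Lemma \ref{perturb} to $I\cap T_M$ and to the sets
$$\{a:\mu_{sa}(d)>q\},\quad\{a:\|\mu_{sa}\|>q\},\quad\{t:e_{(a_1,\dots,a_{i-1})}>q\}$$
with rational $q$. Choose an infinite $H_s$ almost contained in every member of $\U^M_s\cap\X$. Every free ultrafilter containing $H_s$ agrees with $\U^M_s$ on $\X$. Along $H_s$ we have $\mu_{sa}\to\mu_s$ pointwise and $\|\mu_{sa}\|\to\|\mu_s\|+e_s$.

Pass to an infinite subset of $Q$ along which $m_0^M$ converges and $\mu_\emptyset^M$ converges pointwise to some $\mu_*$. Choose $K_0$ with $\mu_*(\Delta_{(K_0,\infty)})<\eta$. Apply Lemma \ref{hump} simultaneously to the sequence $(\mu^M_\emptyset)$ and to the sequences $(\mu_{sa})_{a\in H_s}$ for all nodes $s$ at leaders of the $\rho'_M$. Add $\supp\mu_*\cap\Delta_{[1,K_0]}$ to the resulting selector. We get a selector $S$ with $\mu_\emptyset^M(S)>m_0^M-\eta$ for infinitely many $M$.

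Let $\V^M$ obey $\rho'_M$ and satisfy $H'_s\in\V^M_s$ at the leaders. By Lemma \ref{perturb} this tower contains $I$ and produces the same $\mu_s$, $e_s$ and $m_i^M$ as $\U^M$. The limit of $\mu_{sa}(S)$ along $\V_s^M$ is at least $\mu_s(S)+e_s$ at the leaders, and at least $\mu_s(S)$ at the followers. Adding these inequalities over the positions proves the lemma.
\end{proof}

The first example shows that the covering property cannot be omitted from the characterization in Theorem \ref{main-proper}. In it, whatever is guessed at a leader is cancelled by its followers.

\begin{theorem}\label{ex-cancel}
There is a filter that respects weighted blocks and is not a Schur filter. In particular, a block-respecting filter need not be Schur.
\end{theorem}

\begin{proof}
Let $B=2^M$. Arrange the positions of order $M$ in consecutive levels $0,1,\dots,M$, and give each position $i$ a sign $\sigma_i$ and a weight $w_i$. Level $0$ is a single position of sign $1$ and weight $1$. Level $l\ge1$ has $B^l$ positions of each sign, all of weight $B^{-l}$. For a class $R$ let $R(l)$ be its part in level $l$, and let the \emph{cell} $R(l,\sigma)$ be the part of $R(l)$ of sign $\sigma$. Write $w(\cdot)$ for total weight. Call a pattern $\rho$ \emph{$\theta$-good} if
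\begin{enumerate}
\item[(i)] $\sum_{R\in\rho}|\sum_{i\in R}\sigma_iw_i|\le1/\theta$;
\item[(ii)] no follower is in the level of its leader;
\item[(iii)] $w(R(l+1,\sigma))\ge\theta\,w(R(l))$ for all classes $R$, signs $\sigma$ and $l<M$.
\end{enumerate}
The pattern with one class is $1/2$-good. Let $\Pe$ consist of the sequences of patterns that are all $\theta$-good for a common $\theta>0$. By \eqref{eq-law} and (i), the vectors
$$x_t=\frac1{2M+1}\sum_i\sigma_iw_ie_{a_i}$$
are weakly null along $\F_\Pe$. They have norm $1$ when $t$ has distinct entries. So $\F_\Pe$ is not Schur.

{\bf Claim.} Let $\theta\le1/2$ be a power of $1/2$, let $\kappa=\theta/4$ and $B\ge4/\theta^2$. For every $\theta$-good $\rho$ and all numbers $m_i\ge0$ attached to the positions, there is a $\theta^2/8$-good refinement of $\rho$ whose leaders carry at least $(\kappa/2)\sum_im_i$.

{\bf Proof of the claim.} By (ii) the followers of a class fill its cells in the levels after the leader. By (iii) each such cell $F$ has at least $\theta B\ge1/\kappa$ positions. Promote to leaders the $\lfloor\kappa|F|\rfloor$ positions of $F$ with the largest $m_i$. They carry at least the fraction $\kappa/2$ of $\sum_{i\in F}m_i$.

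Put $\delta=\theta/2$. A promoted position of level $l$, sign $\sigma$ and weight $w$ receives followers from its old class as follows. In each level $l+j\le M$, $j\ge1$, it receives $(\delta B)^j$ positions of each sign, that is, weight $\delta^jw$ of each sign. If $l<M$, it also receives $B$ further positions of sign $-\sigma$ in level $l+1$, of total weight $w$.

These requests can be met disjointly. Indeed, (iii) gives $w(R(l-j))\le\theta^{-j}w(R(l,\sigma))$. So the promotions and requests together take from a cell of followers at most the fraction
$$
\kappa\Big(1+\frac1\theta+\sum_{j\ge1}\Big(\frac\delta\theta\Big)^j\Big)=\kappa\Big(2+\frac1\theta\Big)\le\frac12
$$
of its weight. What remains of an old class therefore satisfies (iii) with $\theta/2$. The new classes satisfy (iii) with $\delta^2/2=\theta^2/8$, and (ii) is clear. Every new class has signed weight zero, except for the singletons in level $M$, whose total weight is at most $2$. So the sum in (i) grows by at most $4$, and $1/\theta+4\le8/\theta^2$. This proves the claim.

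Now take a test, and towers that contain $I$ and obey $\theta$-good patterns. We may assume that $\theta$ and all $M\in Q$ are as in the claim. Apply the claim to the numbers $m^M_i$, $i\ge1$, of Lemma \ref{key}, and then apply that lemma with $\eta=\kappa/4$. We get a selector $S$ for which $\{t\in I:\mu_t(S)\ge\kappa/5\}$ is large.
\end{proof}

For the next two examples let $p_M=M$. Call a pattern \emph{simple} if all its followers are followers of position $1$, and let $|\rho|$ be the number of classes of $\rho$.

\begin{theorem}\label{ex-noconstant}
There is a Schur filter that is not $C$-Schur for any $C$.
\end{theorem}

\begin{proof}
Let $\Pe$ consist of the sequences of simple patterns with $\limsup|\rho_M|/M<1/2$, and put $\F=\F_\Pe$.

Fix $0<\theta<1/4$ and disjoint infinite sets $A_1,A_2,\ldots\subset\N$. Let $I$ consist of all $t\in T_M$, $M\ge4$, that have distinct entries and satisfy $a_i\in A_i$ for $i\le(1/2-\theta)M$. This set is large. In a tower containing $I$ these positions have different laws, so they are leaders. If the tower obeys a pattern with $|\rho|<M/2$, there are at most $\theta M+1$ other leaders. For $t\in I$ let $x_t$ be the average of $(-1)^ie_{a_i}$ over the last $2\lfloor M/4\rfloor$ positions, and let $x_t=0$ otherwise. Then $\limsup_\F\|x_t\|=1$, whereas \eqref{eq-law} gives $\limsup_\F f(x_t)\le4\theta\|f\|$. So $\F$ is not $C$-Schur for any $C$.

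Suppose that $\F$ is not Schur. After normalization and a small perturbation, we have a large set $I$ and finitely supported unit vectors $y_t$, $t\in I$, that are weakly null along $\F(I)$. Use the blocks $D_k=\{k\}\times\{-1,1\}$ and the weighted selectors $\mu_t(k,\sigma)=\max\{\sigma y_t(k),0\}$. A selector $S\subset\Delta_Z$ defines $f_S\in\ell_\infty$ with values in $\{-1,0,1\}$, and
\begin{equation}\label{eq-abstain}
f_S(y_t)\ge2\mu_t(S)-\mu_t(\Delta_Z).
\end{equation}
Take towers $\U^M$, $M\in Q$, witnessing that $I$ is large, and keep the notation of the proof of Lemma \ref{key}. If $m_0^M+m_1^M\ge3/4$ for infinitely many $M$, restrict $Q$ to them. The lemma gives a selector with $\lim_{\V^M}\mu_t(S)\ge2/3$ for infinitely many $M$. This contradicts \eqref{eq-abstain} with $Z=\N$.

So we may assume that $\sum_{i\ge2}m_i^M\ge1/4$ for all $M\in Q$. For a small $\kappa>0$ and all large $M$, turn into singletons the $\lceil\kappa M\rceil$ followers with the largest $m_i^M$. The new patterns still form a member of $\Pe$. The set $E_M$ of their leaders other than $1$ satisfies $m^M:=\sum_{i\in E_M}m_i^M\ge\kappa/4$.

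Repeat the construction in the proof of Lemma \ref{key} with $\eta=\kappa/8$, but apply Lemma \ref{hump} only to the nodes at positions in $E_M$, and keep $\V^M_\emptyset=\U^M_\emptyset$. Every node $s$ at a position outside $E_M$ then carries the ultrafilter $\U^M_\emptyset$. For these nodes, and for a fixed free ultrafilter $\mathcal W$ on $Q$, put
$$
\varphi_s(Z)=\lim_{a\to\U^M_\emptyset}\mu_{sa}(\Delta_Z)-\mu_s(\Delta_Z),\qquad
\varphi_*(Z)=\lim_{M\to\mathcal W}\mu^M_\emptyset(\Delta_Z)-\mu_*(\Delta_Z).
$$
These are countably many non-negative finitely additive measures on $\N$, and they vanish on finite sets.

Let $Z$ be the union of the intervals $J_{s,a}$, $a\in H'_s$. The sets $H'_s$ can be thinned out in uncountably many ways that give pairwise almost disjoint sets $Z$. To see this, number the nodes, and keep the $j$-th element of the $k$-th set when $j\ge k$ and $j$ belongs to a given member of an uncountable almost disjoint family. Each of our measures charges only countably many of these sets $Z$. So we may assume that all of them vanish on $Z$.

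Let $S\subset\Delta_Z$ be the selector of Lemma \ref{hump} for the thinned sets. Adding over the positions as before, we get
$$
\lim_{\V^M}\mu_t(S)\ge m^M,\qquad\lim_{\V^M}\mu_t(\Delta_Z)\le\mu^M_\emptyset(\Delta_Z)+m^M.
$$
Since $\varphi_*(Z)=0$ and $Z\subset(K_0,\infty)$, we have $\mu^M_\emptyset(\Delta_Z)<\kappa/8$ for infinitely many $M$. For these $M$, \eqref{eq-abstain} yields $\lim_{\V^M}f_S(y_t)\ge\kappa/8$, a contradiction.
\end{proof}

The last example shows that point masses do not suffice in Theorem \ref{main-proper}.

\begin{theorem}\label{ex-dirac}
There is a filter with a $\sigma$-closed quotient which satisfies Definition \ref{def-rwb} for all tests consisting of point masses, but is not Schur.
\end{theorem}

\begin{proof}
Let $\Pe$ consist of the sequences of simple patterns with $|\rho_M|/M\to0$. By \eqref{eq-law}, the vectors $M^{-1}\sum_i(-1)^ie_{a_i}$ are weakly null along $\F_\Pe$, so this filter is not Schur. For point masses, exactly one of the numbers $m_i^M$ of Lemma \ref{key} equals $1$. It is enough to turn the corresponding position into a singleton if it is a follower.

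Finally, let $J_l$ be decreasing large sets. Choose $M_1<M_2<\dots$ such that some tower of order $M_l$ contains $J_l$ and obeys a simple pattern with at most $M_l/l$ classes. Then $J=\bigcup_l(J_l\cap T_{M_l})$ is large, and no $J\setminus J_l$ is large.
\end{proof}

\begin{corollary}\label{ch}
Assume the continuum hypothesis. There is a Schur ultrafilter that is not a P-point. There is also a Q-point, all of whose free images are Q-points, that is not a Schur filter.
\end{corollary}

\begin{proof}
Suppose that $\F$ has a $\sigma$-closed quotient and that $\aleph_1$ families dense below $N$ are given. By transfinite recursion choose a member of each family, so that the chosen sets decrease modulo non-stationary sets. For each $A\subset N$ include the family of stationary sets that lie in $A$ or in its complement. The chosen sets and $\F$ then generate an ultrafilter.

For the first assertion take $\F=\F_D$. For each sequence of weighted selectors use the family of stationary sets on which $\inf_n\mu_n(S)>0$ for some selector $S$. Up to renaming the points of the blocks there are continuum many such sequences. The families are dense by Corollary \ref{known}, and the ultrafilter is Schur by Corollary \ref{ultra}. No ultrafilter containing $\F_D$ is a P-point. For the second assertion do the same with the filter of Theorem \ref{ex-dirac} and sequences of point masses. The weakly null sequence found there remains weakly null along the ultrafilter.
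\end{proof}

Some set-theoretic assumption is needed here, since it is consistent that there are no Q-points \cite{Mil}.

\section{A critical filter. Open problems}

The last section of \cite{ACKL} asks for explicit families of filters that generate all failures of the Schur theorem. Among filters with the covering property, a single filter does this, up to traces and images. Take the blocks $\{k\}\times\{1,\dots,k\}$, and let $\mathbb W$ be the countable set of their weighted selectors with rational values. Let $\F_w$ be the filter on $\mathbb W$ generated by the sets $\{\mu:\mu(S)<c\}$, where $S$ is a selector and $c>0$.

\begin{corollary}
A filter $\F$ with the covering property fails to be Schur if and only if there are a stationary set $I$ and a map $\phi:I\to\mathbb W$ such that $\phi^{-1}(A)\in\F(I)$ for every $A\in\F_w$.
\end{corollary}

\begin{proof}
Every block system embeds into the one above, with different blocks going into different blocks. In a test, $\mu_n$ may be replaced by a rational weighted selector at distance less than $1/n$. So such a map exists exactly when $\F$ does not respect weighted blocks. Now apply Theorem \ref{main-proper}.
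\end{proof}

For arbitrary filters we have obtained the implications
\begin{gather*}
\text{respects weighted blocks uniformly}\iff1\text{-Schur}\\
\Longrightarrow\ \text{Schur}\ \Longrightarrow\ \text{respects weighted blocks}.
\end{gather*}
By Theorems \ref{ex-noconstant} and \ref{ex-cancel}, neither of the last two can be reversed. The filter of Theorem \ref{ex-cancel} is defined by means of ultrafilters, and we do not know whether a Borel filter that respects weighted blocks must be Schur. In connection with Corollary \ref{ch}, we also do not know whether the existence of an ultrafilter all of whose free images are Q-points implies the existence of a Schur ultrafilter.

\end{document}
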